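\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ot}{\tilde{\Omega}^{[\omega]}}
\newcommand{\Oi}{\Omega^{[\omega]}}

\begin{document}

\title{The Multiple Cover Formula for Discs on K3 Surfaces\\ from a Single Twistor Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Y.-S.~Lin's wall-crossing and multiple cover formulas for the reduced open Gromov--Witten invariants of a K3 surface with boundary on a smooth rational curve. The surface and its metric are never deformed. We slide the equator of the twistor sphere towards a pole, where a pointwise inequality shows that no discs remain. This computes the invariants, and both formulas are read off from the answer.
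\end{abstract}

\section{Introduction}

Because of multiple covers, Gromov--Witten invariants are in general only rational numbers. In genus zero on a Calabi--Yau threefold, integers are recovered by giving a $d$-fold cover the Aspinwall--Morrison weight $d^{-3}$ \cite{AM}. The same weight governs the reduced invariants of a K3 surface, which Bryan and Leung \cite{BL} defined by counting curves in the twistor family. There the integers are the Yau--Zaslow numbers \cite{YZ}, by a theorem of Klemm, Maulik, Pandharipande and Scheidegger \cite{KMPS}. See \cite{OP} for recent work in higher genus.

For discs with Lagrangian boundary the expected weight is $d^{-2}$, up to sign. Disc counts are more delicate, since their moduli spaces have two kinds of boundary: a disc may break in two, or its boundary circle may shrink to a point. Fukaya \cite{F2} showed that, on a threefold, the second kind makes the count jump by a count of spheres meeting the Lagrangian.

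Lin \cite{L1} defined reduced open invariants of a K3 surface $X$ by counting discs, with boundary on a complex curve $L$, over the equator of the twistor sphere. When $L$ is a smooth rational curve, he proved a wall-crossing formula and deduced the multiple cover formula \cite[Theorems 3.5 and 3.12]{L2}. His proof, the only earlier one we know, takes place in the moduli space of K3 surfaces. He first shows that the invariant of a class $\gamma$ is well defined and constant in chambers. He computes its jump across a wall by intersecting a family of complex structures with a divisor in the moduli space. Finally he uses the period domain to find a surface on which $L$ is still smooth and $\int_\gamma\Omega=0$, so that the invariant vanishes, and deforms that surface to the given one.

In this paper the surface, the metric, the curve $L$ and the symplectic form all stay fixed. We move only the equator. The new observation (Theorem \ref{vanishing}) is that, on the way to one of the two poles, all discs of class $\gamma$ disappear. The invariant therefore counts the spheres met on the way, and one application of Stokes' formula gives
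\[
 \Ot(\gamma)=\sum_{\beta\mapsto\gamma,\ [\omega]\cdot\beta>0}(L\cdot\beta)\,N_\beta ,
\]
where $\beta\in H_2(X)$ runs over the lifts of $\gamma$ and $N_\beta$ is the closed reduced invariant. Independence of choices, deformation invariance, wall-crossing (Corollary \ref{wall}) and the multiple cover formula (Theorem \ref{main}) are all consequences of this identity. We need no period domain, no path of K3 surfaces along which $L$ stays smooth, no family of Ricci-flat metrics, and no intersection number in a moduli space.

We use no result of \cite{L2}. We do share its two outside inputs, the virtual techniques by which the invariants are defined and the Yau--Zaslow formula. Both are stated in Section 2. The use of Stokes' formula follows \cite{F2}, the reason that broken discs do not contribute comes from \cite{L1,L2}, and the final passage from $d^{-3}$ to $d^{-2}$ is the one in \cite{L2}.

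Section 2 sets up the twistor family and its moduli spaces. Section 3 contains the proof.

\section{Discs and Spheres in the Twistor Family}

\subsection{Coordinates on the Twistor Sphere}\label{coords}

Let $X$ be a K3 surface with holomorphic $2$-form $\Omega$ and Ricci-flat K\"ahler form $\omega$, normalized by $2\omega^2=\Omega\wedge\bar\Omega$. Put $\omega_1=\operatorname{Re}\Omega$, $\omega_2=\operatorname{Im}\Omega$ and $\omega_3=\omega$. Then $\omega_i=g(J_i\cdot,\cdot)$ for a quaternionic triple $J_1,J_2,J_3$, in which $J_3$ is the complex structure of $X$. The twistor sphere consists of the structures $J_u=\sum u_iJ_i$ with $u\in S^2$. Its poles are $\pm J_3$ and its equator is $\{u_3=0\}$. Since $\omega_i(v,J_uv)=u_i|v|^2$, every $J_u$-holomorphic map $f$ from a compact nodal surface, with or without boundary, satisfies
\begin{equation}\label{area}
 \Big(\int f^*\omega_1,\int f^*\omega_2,\int f^*\omega_3\Big)=\operatorname{Area}(f)\,u .
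\end{equation}

Let $L\subset X$ be a smooth rational curve. Then $\Omega|_L=0$ and $L^2=-2$, and the natural map $\iota:H_2(X)\to H_2(X,L)$ identifies $H_2(X,L)$ with the torsion-free group $H_2(X)/\mathbb{Z}L$. We call $\beta$ a \emph{lift} of $\gamma$ if $\iota(\beta)=\gamma$, and we write $Z_\gamma=\int_\gamma\Omega$. As in \cite{L2}, the invariant of $\gamma$ is considered under the hypothesis
\begin{equation}\label{generic}
 [\omega]\cdot\beta\neq0\quad\text{for every lift $\beta$ of $\gamma$.}
\end{equation}
This forces $\gamma\ne0$, and it passes to $\gamma/d$ whenever $d$ divides $\gamma$.

If $Z_\gamma=0$, then (\ref{area}) shows that there is no disc of class $\gamma$ over the equator. If $Z_\gamma\neq0$, we multiply $\Omega$ by a phase so that $Z_\gamma>0$. This only rotates the sphere about its poles. We then work in the open hemisphere
\[
 J_{x,y}=\frac{J_1+xJ_2+yJ_3}{\sqrt{1+x^2+y^2}},\qquad (x,y)\in\mathbb{R}^2,
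\]
which meets the equator along $y=0$. \emph{All the $J_{x,y}$ are tamed by the single symplectic form $\omega_1$, and $L$ is Lagrangian for this form.} By (\ref{area}):
\begin{enumerate}
\item[(a)] discs in a class $\delta$ with $Z_\delta>0$ occur only over the line $x=0$;
\item[(b)] closed curves whose class $\beta$ is a lift of $\gamma$ occur only over the point $(0,y_\beta)$, where $y_\beta=([\omega]\cdot\beta)/Z_\gamma$.
\end{enumerate}
These constraints are familiar from \cite[Lemma 15]{Le} and \cite[Proposition 3.1]{BL}. The numbers $y_\beta$ form an arithmetic progression, and (\ref{generic}) says that it omits $0$.

\subsection{Moduli Spaces of Discs and Their Orientation}\label{moduli}

Assume $Z_\gamma>0$, and let $B$ be a segment $[-1,1]\times\{a\}$ or a rectangle $[-1,1]\times[a,b]$. For $k=0,1$ and a class $\delta$ with $Z_\delta\in(0,Z_\gamma]$, let $\M_k(\delta;B)$ be the space of pairs consisting of a point $(x,y)\in B$ and a stable $J_{x,y}$-holomorphic disc of class $\delta$ with $k$ boundary marked points. The boundary circle is allowed to collapse. This space is compact and lies over $x=0$. The Maslov class vanishes because $c_1(X)=0$ and $H_1(L)=0$, so the virtual dimension is $\dim B+k-1$. Let $\M^{cl}_1(\beta;B)$ be the corresponding space of closed genus zero stable maps with one marked point.

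Integrals over these spaces are defined by Kuranishi structures and continuous families of multisections, which we call \emph{perturbation data}. We use the following general properties of their construction.
\begin{enumerate}
\item[(K1)] The data on $\M_1(\delta;B)$ are pulled back from $\M_0(\delta;B)$ by the forgetful map. The map $ev:\M_1(\delta;B)\to B\times L$, which records the parameter and the image of the marked point, is a submersion on the perturbed zero sets.
\item[(K2)] The boundary of $\M_0(\gamma;B)$ consists of the part over $\partial B$ and of
\begin{align*}
 &\Big(\bigcup_{\delta+\delta'=\gamma}\M_1(\delta;B)\times_{B\times L}\M_1(\delta';B)\Big)\Big/\mathbb{Z}_2 &&\text{(type I)},\\
 &\bigcup_{\iota(\beta)=\gamma}\M_1^{cl}(\beta;B)\times_X L &&\text{(type II)},
\end{align*}
with the fibre product data.
\item[(K3)] Data chosen over the sides $y=a$ and $y=b$ extend over the rectangle.
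\item[(K4)] Stokes' formula holds. The integral of $1$ over a fibre product of type I is, up to sign, $\int_{B\times L}ev_*1\wedge ev_*1$, with one factor coming from each space.
\end{enumerate}
The construction is that of \cite{FOOO}, \cite[Sections 3--5 and 11]{F1} and \cite[Section 4 and the proof of Theorem 1.3]{F2}. It is written there for one tame almost complex structure or a path of them, and is used with two parameters in \cite[Section 14]{F1} and \cite[Section 4]{L1}. The invariants of \cite{L1,L2} are defined within this framework, and we take it as given.

We orient $L$ as a complex curve and the spaces of discs by the unique spin structure of $L\cong S^2$. Along a constant loop, the spin structure selects the constant trivialization of $TL$. Hence the type II boundary carries the fibre product orientation up to one universal sign, independent of $\beta$. Other relative spin structures are treated in Remark \ref{signs}.

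\subsection{The Closed Reduced Invariants}

For $0\neq\beta\in H_2(X)$, let $N_\beta\in\mathbb{Q}$ be the virtual number of genus zero stable maps of class $\beta$ over the whole twistor sphere. This is the reduced Gromov--Witten invariant of $\beta$; see \cite{BL}, and \cite{MP} for its algebraic form. By the divisor axiom, the virtual class of the one-pointed moduli space pushes forward to $N_\beta\,\beta\in H_2(X;\mathbb{Q})$. Define integers $G_h$ by $\sum_hG_hq^h=\prod_{k\geq1}(1-q^k)^{-24}$, so that $G_h=0$ for $h<0$.

\begin{thm}[{\cite[Theorem 1]{KMPS}}]\label{YZ}
For every $\beta\neq0$,
\[
 N_\beta=\sum_{d\mid\beta}d^{-3}\,G_{\frac12(\beta/d)^2+1}.
\]
\end{thm}

Let $\gamma\neq0$. Only finitely many lifts of $\gamma$ have $N_\beta\ne0$, because every divisor of a lift divides $\gamma$, while $(\beta+kL)^2\to-\infty$ as $|k|\to\infty$. The reflection $r(\beta)=\beta+(L\cdot\beta)L$ is an isometry of $H_2(X)$, so it preserves $N_\beta$. It permutes the lifts of $\gamma$ and changes the sign of $L\cdot\beta$. Therefore
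\begin{equation}\label{zero}
 \sum_{\iota(\beta)=\gamma}(L\cdot\beta)N_\beta=0 .
\end{equation}

\section{Computation of the Reduced Open Gromov--Witten Invariants}

Let $\gamma$ satisfy (\ref{generic}). The reduced open invariant $\Ot(\gamma)$ is the integral of $1$ over the moduli space of unmarked discs of class $\gamma$ over the equator. It is zero if $Z_\gamma=0$, since that space is then empty. Until Theorem \ref{closed} we assume $Z_\gamma>0$. For $a$ different from all the $y_\beta$, choose perturbation data and put
\[
 n(a)=\int_{\M_0(\gamma;[-1,1]\times\{a\})}1 .
\]
By (a) we have $\Ot(\gamma)=n(0)$. We do not need to know in advance that these numbers are independent of the data.

\subsection{Moving the Equator}

\begin{prop}\label{slide}
If $a<b$ are different from all the $y_\beta$, then
\begin{equation}\label{stokes}
 n(a)-n(b)=\sum_{\iota(\beta)=\gamma,\ a<y_\beta<b}(L\cdot\beta)N_\beta .
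\end{equation}
\end{prop}

Reversing the direction of the equator changes the sign of all the invariants at once. We choose the direction for which the universal sign in (\ref{stokes}) is $+$.

\begin{proof}
Apply Stokes' formula to the function $1$ on $\M_0(\gamma;B)$, where $B=[-1,1]\times[a,b]$. The boundary over $\partial B$ gives the left side of (\ref{stokes}). By (b), the space $\M_1^{cl}(\beta;B)$ is empty unless $a<y_\beta<b$, and in that case it is the moduli space of the whole twistor sphere. So the type II boundary gives the right side.

It remains to see that the type I boundary contributes zero. The reason is that two loops on a sphere have intersection number zero; here is the argument in terms of forms. Let $m_\delta=ev_*1$ be the $2$-form on $B\times L$ defined by $\M_1(\delta;B)$. For any $1$-form $\alpha$ on $B$ and any function $f$ on $B\times L$,
\begin{equation}\label{loop}
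 \int_{B\times L}m_\delta\wedge\alpha\wedge df=\pm\int_{\M_1(\delta;B)}ev^*(\alpha\wedge df)=0 .
\end{equation}
Indeed, $\alpha$ and the perturbation data are pulled back from $\M_0(\delta;B)$ by (K1), so we may first integrate $df$ along the fibres of the forgetful map. Outside strata of positive codimension, these fibres are the boundary circles of the discs, and $df$ has integral zero on each.

Since $f\,dx\wedge dy=dx\wedge d(yf)-y\,dx\wedge df$, equation (\ref{loop}) gives $m_\delta\wedge dx\wedge dy=0$. Thus
\[
 m_\delta=c_\delta\,dx\wedge dy+dx\wedge p_\delta+dy\wedge q_\delta ,
\]
where $c_\delta$ is a function and $p_\delta,q_\delta$ are $1$-forms on $L$ depending on $(x,y)$. Taking $\alpha=dy$ and $\alpha=dx$ in (\ref{loop}) shows that $p_\delta$ and $q_\delta$ are closed on $L\cong S^2$, hence exact. Therefore
\[
 \int_{B\times L}m_\delta\wedge m_{\delta'}
 =\int_B dx\,dy\int_L(q_\delta\wedge p_{\delta'}-p_\delta\wedge q_{\delta'})=0 ,
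\]
and (K4) completes the proof.
\end{proof}

\subsection{Vanishing Near a Pole}

A curve that is holomorphic for a structure close to $J_3$ has positive $\omega$-area. This does not constrain its relative class, because $\omega|_L\ne0$. We therefore remove $\omega$ near $L$, by the standard device of truncating a plurisubharmonic potential.

\begin{lem}\label{form}
There are a tubular neighborhood $U$ of $L$ and a smooth closed semipositive $(1,1)$-form $\eta_0$ on $X$ that vanishes near $L$ and equals $\omega$ outside $U$.
\end{lem}

\begin{proof}
A $(-2)$-curve contracts to an ordinary double point, which is a rational singularity \cite[Chapter III]{BHPV}. So $L$ has a neighborhood $V$ that deformation retracts onto $L$ and has $H^1(V,\mathcal{O})=0$. On such a $V$, every exact real $(1,1)$-form is $dd^c$ of a real function, where $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

Let $s$ be a section of $\mathcal{O}(L)$ with divisor $L$. Choose a Hermitian metric on $\mathcal{O}(L)$, with Chern form $\Theta$, and put $t=\frac12\int_L\omega>0$. Since $\int_L\Theta=-2$, the form $\omega+t\Theta$ is exact on $V$, so it equals $dd^c\psi$ there. The function $\rho=\psi+t\log|s|^2$ satisfies $dd^c\rho=\omega$ on $V\setminus L$ and tends to $-\infty$ at $L$.

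Take a tubular neighborhood $U\Subset V$ and a number $c<\min_{\partial U}\rho$. Let $\chi$ be a smooth convex function, constant near $-\infty$ and equal to the identity on $[c,\infty)$. On $U$ set
\[
 \eta_0=dd^c\chi(\rho)=\chi'(\rho)\,\omega+\chi''(\rho)\,\tfrac{i}{2\pi}\partial\rho\wedge\bar\partial\rho\ \geq0 .
\]
This is $0$ near $L$ and $\omega$ near $\partial U$, and we extend it by $\omega$.
\end{proof}

\begin{thm}\label{vanishing}
Either for all $y\gg0$ or for all $y\ll0$, there is no $J_{0,y}$-holomorphic curve of class $\gamma$ with boundary, possibly empty, on $L$.
\end{thm}

\begin{proof}
Since $H^2_c(X\setminus\bar U;\mathbb{R})\cong H^2(X,L;\mathbb{R})$ and $\gamma\neq0$, we can add to $\eta_0$ an arbitrarily small closed real $2$-form supported in $X\setminus\bar U$ to obtain a form $\eta$ with $\int_\gamma\eta\neq0$. For a unit tangent vector $v$ put $h(v)=\eta(v,J_3v)$. Then $h\geq0$, and there is a constant $C>0$ such that
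\[
 \eta(v,J_1v)^2\leq C\,h(v)\qquad\text{for all unit vectors } v .
\]
Over $\bar U$ this follows from the Cauchy--Schwarz inequality for the semidefinite symmetric form $\eta_0(\cdot,J_3\cdot)$. Over $X\setminus U$ it holds because $\eta$ is close to $\omega$, so that $h\geq\frac12$. Consequently, for every real $y$,
\[
 (y\eta+C\omega_1)(v,J_1v+yJ_3v)\ \geq\ y^2h(v)-|y|\sqrt{Ch(v)}+C\ \geq\ 0 .
\]
So the closed form $y\eta+C\omega_1$, which vanishes on $L$, is nonnegative on $J_{0,y}$-holomorphic curves. If there is such a curve of class $\gamma$, then
\[
 y\int_\gamma\eta+CZ_\gamma\geq0 .
\]
This fails when $|y|$ is large and the sign of $y$ is opposite to that of $\int_\gamma\eta$.
\end{proof}

\begin{thm}\label{closed}
For every $\gamma$ satisfying (\ref{generic}) and every choice of perturbation data,
\begin{equation}\label{formula}
 \Ot(\gamma)=\sum_{\iota(\beta)=\gamma,\ [\omega]\cdot\beta>0}(L\cdot\beta)N_\beta .
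\end{equation}
\end{thm}

\begin{proof}
Let $Z_\gamma>0$. In the first case of Theorem \ref{vanishing}, we have $n(b)=0$ for $b\gg0$, and (\ref{formula}) is (\ref{stokes}) with $a=0$ and $b\to\infty$. In the second case, take $b=0$ and $a\to-\infty$. This gives $n(0)=-\sum_{[\omega]\cdot\beta<0}(L\cdot\beta)N_\beta$, which is the same number by (\ref{zero}).

Let $Z_\gamma=0$. We must check that the right side of (\ref{formula}) vanishes. If $N_\beta\ne0$, then $\beta$ is represented by a curve somewhere on the twistor sphere, and by (\ref{area}) this happens at a pole. So $\operatorname{sgn}([\omega]\cdot\beta)\,\beta$ is effective on $X$. Suppose that $[\omega]\cdot\beta>0>[\omega]\cdot r(\beta)$. Then $\beta$ and $-r(\beta)$ are effective classes outside $\mathbb{Z}L$ whose sum lies in $\mathbb{Z}L$. Add the two divisors and discard all copies of $L$. What remains is a nonzero effective divisor $D$, not containing $L$, with class $mL$. Its area is positive, so $m>0$ and $D\cdot L<0$, which is absurd. Hence $r$ permutes the nonzero terms of (\ref{formula}), and they cancel.
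\end{proof}

The right side of (\ref{formula}) involves only the lattice and the signs of finitely many numbers $[\omega]\cdot\beta$. Subtracting two instances of it gives the following.

\begin{cor}\label{wall}
Let $(X_j,L_j,\kappa_j)$, $j=0,1$, be two K3 surfaces, each with a smooth rational curve and a K\"ahler class. Identify their lattices by an isometry taking $L_0$ to $L_1$, and call this class $L$. If $\gamma$ satisfies (\ref{generic}) for both K\"ahler classes, then
\[
 \tilde\Omega^{\kappa_1}(\gamma)-\tilde\Omega^{\kappa_0}(\gamma)
 =\sum_{\iota(\beta)=\gamma}\frac{\operatorname{sgn}(\kappa_1\cdot\beta)-\operatorname{sgn}(\kappa_0\cdot\beta)}{2}\,(L\cdot\beta)N_\beta .
\]
\end{cor}

When no sign changes, this is the deformation invariance of \cite[Proposition 3.4]{L2}. When one sign changes, it is the wall-crossing formula of \cite[Theorem 3.5]{L2}.

\subsection{The Multiple Cover Formula and Integrality}

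\begin{thm}\label{main}
Let $L$ be a smooth rational curve in a K3 surface $X$ with K\"ahler class $[\omega]$. For $0\ne\gamma\in H_2(X,L)$ define an integer by the finite sum
\[
 \Oi(\gamma)=\sum_{\iota(\beta)=\gamma,\ [\omega]\cdot\beta>0}(L\cdot\beta)\,G_{\frac12\beta^2+1}.
\]
Then for every $\gamma$ satisfying (\ref{generic}),
\[
 \Ot(\gamma)=\sum_{d\mid\gamma}\frac1{d^2}\,\Oi\Big(\frac\gamma d\Big).
\]
\end{thm}

\begin{proof}
Substituting Theorem \ref{YZ} into (\ref{formula}) gives
\[
 \Ot(\gamma)=\sum_{\iota(\beta)=\gamma,\ [\omega]\cdot\beta>0}\ \sum_{d\mid\beta}\frac1{d^2}\Big(L\cdot\frac\beta d\Big)G_{\frac12(\beta/d)^2+1}.
\]
Only divisors $d$ of $\gamma$ occur. For each of them, $\beta\mapsto\beta/d$ is a bijection from the lifts of $\gamma$ divisible by $d$ to the lifts of $\gamma/d$, and it preserves the sign of $[\omega]\cdot\beta$.
\end{proof}

The reality condition of \cite[Corollary 3.14]{L2} also follows at once, from (\ref{formula}), (\ref{zero}) and $N_{-\beta}=N_\beta$.

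\begin{cor}
If $\gamma$ satisfies (\ref{generic}), then $\Ot(-\gamma)=\Ot(\gamma)$.
\end{cor}

\begin{rmk}\label{signs}
Any other relative spin structure on the oriented sphere $L$ differs from ours by a class $e\in H^2(X,L;\mathbb{Z}_2)$, and multiplies $\Ot(\gamma)$ by $(-1)^{e(\gamma)}$ \cite[Section 8.1]{FOOO}. So Theorem \ref{closed} computes the invariants in every convention. If the integers $\Oi(\gamma)$ are multiplied by the same factor, the weight $d^{-2}$ in Theorem \ref{main} becomes $(-1)^{(d-1)e(\gamma/d)}d^{-2}$.

In \cite[Section 2.3]{L2} the orientation is described using the bundle $\mathcal{O}(L)$, which corresponds to $e(\gamma)\equiv L\cdot\beta \pmod 2$. The formulas stated in that paper contain no such factor, and are the ones for the spin structure. The distinction matters. Suppose that $\gamma$ has a lift with $\beta^2=-2$, $L\cdot\beta=1$ and $-[\omega]\cdot L<[\omega]\cdot\beta<0$. From $(d\beta+kL)^2=-2(d^2-dk+k^2)$ we get $\Oi(\gamma)=-1$ and $\Oi(d\gamma)=0$ for $d\geq2$. For generic $[\omega]$ the invariant of $d\gamma$ is therefore $-1/d^2$ with the spin structure, and $(-1)^{d-1}/d^2$ after twisting by $\mathcal{O}(L)$.
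\end{rmk}

\begin{thebibliography}{KMPS}

\bibitem[AM]{AM} P.~Aspinwall and D.~Morrison, \emph{Topological field theory and rational curves}, Comm. Math. Phys. 151 (1993), 245--262.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BL]{BL} J.~Bryan and N.~C.~Leung, \emph{The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. 13 (2000), 371--410; arXiv:alg-geom/9711031.

\bibitem[F1]{F1} K.~Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010), 521--590; arXiv:0907.4219.

\bibitem[F2]{F2} K.~Fukaya, \emph{Counting pseudo-holomorphic discs in Calabi--Yau 3-fold}, Tohoku Math. J. 63 (2011), 697--727; arXiv:0908.0148.

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

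\bibitem[KMPS]{KMPS} A.~Klemm, D.~Maulik, R.~Pandharipande and E.~Scheidegger, \emph{Noether--Lefschetz theory and the Yau--Zaslow conjecture}, J. Amer. Math. Soc. 23 (2010), 1013--1040; arXiv:0807.2477.

\bibitem[Le]{Le} N.~C.~Leung, \emph{Lagrangian submanifolds in hyperk\"ahler manifolds, Legendre transformation}, J. Differential Geom. 61 (2002), 107--145; arXiv:math/0110330.

\bibitem[L1]{L1} Y.-S.~Lin, \emph{Open Gromov--Witten invariants on elliptic K3 surfaces and wall-crossing}, Comm. Math. Phys. 349 (2017), 109--164; arXiv:1412.4455.

\bibitem[L2]{L2} Y.-S.~Lin, \emph{Reduced open Gromov--Witten invariants on K3 surfaces and multiple cover formula}, arXiv:1609.00049.

\bibitem[MP]{MP} D.~Maulik and R.~Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, in: A celebration of algebraic geometry, Clay Math. Proc. 18 (2013), 469--507.

\bibitem[OP]{OP} G.~Oberdieck and R.~Pandharipande, \emph{The multiple cover formula for K3 and abelian surfaces}, arXiv:2605.30008.

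\bibitem[YZ]{YZ} S.-T.~Yau and E.~Zaslow, \emph{BPS states, string duality, and nodal curves on K3}, Nuclear Phys. B 471 (1996), 503--512.

\end{thebibliography}

\noindent{\small Where an arXiv number is given, statement and section numbers refer to the arXiv version.}

\end{document}
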